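\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Sharp Exponents for Generalized Tur\'an Problems\\ on Trees and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
English and Spiro proved that for every tree $T$, family $\cF$ and integer $k$, the generalized Tur\'an number $\ex(n,T,\cF)$ is either $\Omega(n^{k+1})$ or $O(\ex(n,\cF)^k)$. We sharpen their upper bound in two ways. For arbitrary trees we give a bound in terms of the induced subforests of $T$. It saves a power of $n$ whenever $T$ has no induced matching with $k$ edges, and it extends a theorem of F\"uredi and K\"undgen from stars to all trees. For paths we determine the optimal exponent of $\ex(n,\cF)$ in their theorem for all $k\ge2$ and all paths on at least $2k+1$ vertices. This disproves a conjecture of English and Spiro.
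\end{abstract}

\section{Introduction}
\subsection{Generalized Tur\'an Problems}

For a graph $H$ and a family of graphs $\cF$, let $\ex(n,H,\cF)$ be the largest number of copies of $H$ in an $\cF$-free graph on $n$ vertices, and let $\ex(n,\cF)=\ex(n,K_2,\cF)$. This function has been studied intensively since the work of Alon and Shikhelman~\cite{AS}; see the survey~\cite{GP}.

We are concerned with the case where $H$ is a tree $T$. The order of magnitude of $\ex(n,T,\cF)$ is known when one forbids a tree~\cite{AS,Le} or $K_{2,t}$~\cite{Ge}, and Huynh and Wood~\cite{HW} solved the analogous problem in several sparse graph classes. For general $\cF$ one looks for bounds in terms of $\ex(n,\cF)$. F\"uredi and K\"undgen~\cite{FK} found essentially optimal bounds of this kind for stars. English and Spiro~\cite{ES,ES0} found one for every tree, and its statement uses the following notation.

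\begin{definition}
For a tree $T$ and a set $R\subsetneq V(T)$, the graph $T_R^q$ consists of $q$ copies of $T$ which are glued along $R$ and disjoint elsewhere. Let $\cF_{T,k}^q$ be the set of those $T_R^q$ for which $T-R$ has at least $k$ components. We call a family $\cF$ \textbf{$(T,k)$-restrictive} if, for some $q$, every $\cF$-free graph is $\cF_{T,k+1}^q$-free.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{ES}}]\label{thm:ES}
Let $T$ be a tree and $k\ge0$. If $\cF$ is $(T,k)$-restrictive, then $\ex(n,T,\cF)=O(\ex(n,\cF)^k)$. Otherwise $\ex(n,T,\cF)=\Omega(n^{k+1})$.
\end{theorem}

Our first result improves this upper bound by taking the shape of $T$ into account.

\begin{definition}
Let $0<\delta<1$. For $U\subseteq V(T)$, let $\comp(U)$ and $e(U)$ be the numbers of components and edges of $T[U]$, and define the \textbf{weight}
\[w(U)=\comp(U)+\delta e(U)=|U|-(1-\delta)e(U).\]
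Let $\gamma_k(T,\delta)$ be the largest weight of a set that can be covered by at most $k$ edges of $T$.
\end{definition}

\begin{theorem}\label{thm:trees}
Let $T\ne K_1$ be a tree, $k\ge1$ and $0<\delta<1$. If $\cF$ is $(T,k)$-restrictive and $\ex(n,\cF)=O(n^{1+\delta})$, then
\[\ex(n,T,\cF)=O\big(n^{\gamma_k(T,\delta)}(\log n)^{2k}\big).\]
The logarithmic factor can be omitted for all $\delta<1/2$, and for all but finitely many $\delta\ge 1/2$.
\end{theorem}

Theorem~\ref{thm:ES} gives the exponent $k+k\delta$ here. A set $U$ covered by $k$ edges has $\comp(U)\le k$ and $|U|\le2k$, so
\[w(U)=(1-\delta)\comp(U)+\delta|U|\le k+k\delta,\]
with equality only if $U$ induces a matching with $k$ edges. Thus Theorem~\ref{thm:trees} saves a power of $n$ whenever $T$ has no such induced matching.

If $k$ is at least the independence number of $T$, then every family is $(T,k)$-restrictive, and $k$ edges cover $V(T)$ by K\H{o}nig's theorem. In this range Theorem~\ref{thm:trees} is sharp.

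\begin{corollary}\label{cor:FK}
Let $T\ne K_1$ be a tree, $0<\delta<1$ and $\gamma=\max_{U\subseteq V(T)}w(U)$. If $\ex(n,\cF)=O(n^{1+\delta})$, then $\ex(n,T,\cF)\le n^{\gamma+o(1)}$. For every rational $\delta$ there is a finite family $\cF$ with $\ex(n,\cF)=\Theta(n^{1+\delta})$ and $\ex(n,T,\cF)=\Omega(n^\gamma)$.
\end{corollary}

For $T=K_{1,\ell}$ we have $\gamma=\max\{\ell,1+\ell\delta\}$, which is the exponent of F\"uredi and K\"undgen.

We next consider the path $P_t$ on $t$ vertices. If $t\le 2k$ then $\cF^q_{P_t,k+1}$ is empty and Corollary~\ref{cor:FK} applies. For $k\ge2$ and $t\ge2k+1$ we write
\[b=\left\lfloor\frac{t-3}{k-1}\right\rfloor\ge2,\qquad \sigma=(b+1)(k-1)-(t-2).\]
Thus $0\le\sigma\le k-2$ and $\sigma\equiv 2-t\pmod{k-1}$. English and Spiro proposed the following refinement of their theorem.

\begin{conjecture}[{\cite[Conjecture 6.1]{ES}}]\label{conj}
Every family $\cF$ satisfies either $\ex(n,P_t,\cF)=\Omega(n^{k+1})$ or $\ex(n,P_t,\cF)=O(\ex(n,\cF)^{k-\sigma}n^{\sigma})$.
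\end{conjecture}

They proved this for $\sigma\le1$, and showed that the bound would be tight if true. For $\sigma\ge 2$ their best upper bound was $O(\ex(n,\cF)^{k-1}n)$ \cite[Theorem 1.10]{ES}. We find the correct exponent in all cases, and it is usually not $k-\sigma$.

\begin{definition}
Let $f_b(0)=0$, $f_b(1)=1$, $f_b(2)=3b-4$, and
\[f_b(j)=j(b-1)+(\lfloor j/2\rfloor+1)(b-2)\qquad\text{for }j\ge3.\]
Let $j^*$ be the least $j$ with $f_b(j)\ge\sigma$, and put $s=s(t,k)=k-j^*$.
\end{definition}

\begin{theorem}\label{thm:paths}
Let $k\ge2$ and $t\ge2k+1$. If $\cF$ is $(P_t,k)$-restrictive, then
\[\ex(n,P_t,\cF)=O\big(\ex(n,\cF)^{s}\,n^{k-s}\big).\]
The number $s$ cannot be replaced by any smaller real number: for all sufficiently large $q$,
\[\ex(n,\cF^q_{P_t,k+1})=\Theta(n^{1+1/b})\qquad\text{and}\qquad\ex(n,P_t,\cF^q_{P_t,k+1})=\Theta(n^{k+s/b}).\]
\end{theorem}

For long paths the formula simplifies, and it identifies the last exponent that occurs below $k+1$.

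\begin{corollary}\label{cor:long}
Let $k\ge2$ and $t\ge k^2+2$. Then $s=k-\min\{\sigma,2\}$ and $s<b$. Every family $\cF$ has either $\ex(n,P_t,\cF)=\Omega(n^{k+1})$ or $\ex(n,P_t,\cF)=O(n^{k+s/b})$, and some finite family has $\ex(n,P_t,\cF)=\Theta(n^{k+s/b})$. For such $t$, Conjecture~\ref{conj} holds if and only if $\sigma\le2$.
\end{corollary}

So the conjecture fails for every $k\ge5$. For a small example take $k=5$ and $t=19$. Theorem~\ref{thm:paths} gives a family with $\ex(n,\cF)=\Theta(n^{5/4})$ and $\ex(n,P_{19},\cF)=\Theta(n^{23/4})$, whereas the conjecture allows only $O(n^{11/2})$ or $\Omega(n^6)$.

\subsection{Resampling and Folding}

As in~\cite{ES}, we locate the subtrees of $T$ that can be re-embedded in many ways and pierce them using the Edge Helly Theorem of that paper. Our version of the first step, Lemma~\ref{lem:resample}, is a variant of F\"uredi's delta-system lemma~\cite{Fu}. It gives one set of embeddings that is closed under re-embedding, and it takes the place of the refinement sequences and pseudo-piercing used in~\cite{ES}.

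For paths we then build forbidden subgraphs along walks that fold $P_t$ back on itself. Zigzags and folds of this kind already appear in \cite[Section 5]{ES}. The new work is to count exactly what several folds can achieve together, and to construct graphs in which they all just fail. These graphs are chains of theta-free graphs joined at single vertices of high degree.

\subsection{Organization, Notation, and Conventions}

Section~\ref{sec:app} derives the corollaries, and Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:trees} proves Theorem~\ref{thm:trees}. Sections~\ref{sec:paths} and~\ref{sec:tight} prove the upper and lower bounds of Theorem~\ref{thm:paths}, and Section~\ref{sec:remarks} discusses what remains open.

All forbidden graphs have at least one edge. Implicit constants may depend on everything except $n$ and the host graph. We write $\Mon(T,G)$ for the set of injective homomorphisms from $T$ to $G$; its size is a constant multiple of the number of copies of $T$. Subtrees are identified with their vertex sets. A collection of vertices and edges \textbf{pierces} a family of subtrees if every subtree contains one of the vertices or an endpoint of one of the edges. The graph $\theta_{q,b}$ consists of $q$ internally disjoint paths of length $b$ with common ends.

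\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:FK}]
The upper bound is Theorem~\ref{thm:trees} with $k=v(T)$. For rational $\delta$, Bukh and Conlon~\cite{BC} constructed a finite family $\cF_0$ with $\ex(n,\cF_0)=\Theta(n^{1+\delta})$. Let $\cF$ consist of all disjoint unions of $v(T)+1$ members of $\cF_0$, with repetition allowed. An $\cF$-free graph becomes $\cF_0$-free after deleting $O(1)$ vertices, so $\ex(n,\cF)=\Theta(n^{1+\delta})$.

Join a clique on $v(T)$ vertices completely to an extremal $\cF_0$-free graph $G_0$. The result is $\cF$-free. Now $G_0$ has a subgraph with $\Omega(n^{1+\delta})$ edges and minimum degree $\Omega(n^\delta)$. Embedding greedily, and starting each nontrivial component from an edge, we obtain $\Omega(n^{w(U)})$ embeddings of $T[U]$ in $G_0$. Each extends to $T$ by mapping $V(T)\setminus U$ into the clique.
\end{proof}

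\begin{proof}[Proof of Corollary~\ref{cor:long}]
We have $b\ge k+1>s$ and $f_b(2)\ge k-2\ge\sigma$, so $j^*=\min\{\sigma,2\}$. The two alternatives and their sharpness follow from Theorems~\ref{thm:ES} and~\ref{thm:paths}, as does the conjecture for $\sigma\le 2$. If $\sigma\ge3$, then $k+(k-\sigma)/b<k+s/b<k+1$, so $\cF^q_{P_t,k+1}$ is a counterexample for large $q$.
\end{proof}

\section{Generalized Tur\'an Preliminaries}\label{sec:prelim}

The first two paragraphs of the next proof follow F\"uredi's argument~\cite{Fu}. The extra feature is that the sunflowers are taken large compared with the current density, which lets us change one subtree at a time.

\begin{lemma}\label{lem:resample}
For every tree $T$ and integer $Q$ there is $\eta>0$ with the following property. If $G$ contains $T$, then there are $\Phi\subseteq\Mon(T,G)$ with $|\Phi|\ge\eta|\Mon(T,G)|$ and a family $\cS$ of subtrees of $T$, none containing another, such that:
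\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\phi(x)\ne\psi(y)$ for all $\phi,\psi\in\Phi$ and all distinct $x,y\in V(T)$.
\item\label{R2} If $X\subseteq V(T)$ pierces $\cS$, then each $\phi\in\Phi$ is determined by $\phi|_X$.
\item\label{R3} For all $\phi\in\Phi$, $S\in\cS$ and $Z\subseteq V(G)$ with $|Z|\le Q$, some $\psi\in\Phi$ agrees with $\phi$ outside $S$ and has $\psi(S)\cap Z=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=v(T)$. A random partition shows that $V(G)$ can be split into sets $V_x$, $x\in V(T)$, so that the set $\Phi_0$ of \emph{all} homomorphisms with $\phi(x)\in V_x$ for each $x$ has size at least $t^{-t}|\Mon(T,G)|$. We take $\Phi\subseteq\Phi_0$, so \ref{R1} will hold. The \emph{difference set} of two maps is the set of vertices on which they differ. A \emph{$D$-sunflower} is a set of maps any two of which have difference set $D$.

At stage $i$ we have $\Phi_i\subseteq\Phi_0$ with $|\Phi_i|\ge\eta_i|\Phi_0|$, and a family $\cB_i$ of $i$ nonempty subsets of $V(T)$, none of which is a difference set within $\Phi_i$. Initially $\eta_0=1$. Put $Q_i=\max\{Q+1,\lceil3/\eta_i\rceil\}$. Suppose that for some remaining map $\phi$ and some nonempty $D\notin\cB_i$, there is no $D$-sunflower of $Q_i$ remaining maps that agree with $\phi$ outside $D$. Then delete $\phi$ and label it $D$. Repeat this as long as possible. If at most half of $\Phi_i$ is deleted, stop and let $\Phi$ be the remainder. Otherwise at least $2^{-t-1}|\Phi_i|$ maps have the same label $D$. They contain no $D$-sunflower of size $Q_i$, since its first deleted member could not have received this label. Divide them into classes according to their restrictions to $V(T)\setminus D$. In each class, every map agrees at some vertex of $D$ with some member of a fixed maximal $D$-sunflower. Hence at least a $1/(tQ_i)$ fraction of the class agree with each other at one vertex of $D$. Keeping only these maps gives $\Phi_{i+1}$, with $\cB_{i+1}=\cB_i\cup\{D\}$ and $\eta_{i+1}=\eta_i/(2^{t+1}tQ_i)$.

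The process stops at some stage $i<2^t$, with $|\Phi|\ge\eta_i|\Phi_0|/2$. Let $\cD$ be the family of nonempty sets outside $\cB_i$. Let $\cS$ consist of the inclusion-minimal sets among all components of the graphs $T[D]$ with $D\in\cD$. The difference set of two distinct members of $\Phi$ lies in $\cD$, so it contains a member of $\cS$. This gives \ref{R2}.

We claim that $\cS\subseteq\cD$. Let $S\in\cS$ be a component of $T[D]$ with $D\in\cD$, and let $\phi\in\Phi$. Some $D$-sunflower of size $Q_i$ agrees with $\phi$ outside $D$, and in particular at all neighbors of $S$. Using its members on $S$ and $\phi$ elsewhere gives $Q_i$ members of $\Phi_0$ that agree with $\phi$ outside $S$. The maps in $\Phi$ therefore have at most $|\Phi_0|/Q_i<|\Phi|$ distinct restrictions to $V(T)\setminus S$. So two distinct members of $\Phi$ have a difference set contained in $S$. This set lies in $\cD$, and it equals $S$ by minimality, proving the claim.

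Consequently each $\phi\in\Phi$ agrees outside $S$ with an $S$-sunflower of more than $Q$ maps in $\Phi$. Their images of $S$ are pairwise disjoint, which gives \ref{R3}.
\end{proof}

Two subtrees are \textbf{separated} if they are disjoint and no edge joins them. A \textbf{packing} is a set of pairwise separated subtrees. The next lemma is a form of the Edge Helly Theorem of~\cite{ES}; we include a short proof.

\begin{lemma}\label{lem:helly}
If a family of subtrees of a tree $T\neq K_1$ contains no packing of size $k+1$, then it can be pierced by at most $k$ edges.
\end{lemma}

\begin{proof}
Root $T$, and choose a member $S$ whose highest vertex $x$ is as deep as possible. Any member not separated from $S$ contains $x$ or its parent, so one edge pierces all such members. The other members contain no packing of size $k$, and we finish by induction.
\end{proof}

\begin{lemma}\label{lem:packing}
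If $G$ is $\cF^q_{T,k+1}$-free and $Q\ge q\,v(T)$, then the family $\cS$ of Lemma~\ref{lem:resample} contains no packing of size $k+1$.
\end{lemma}

\begin{proof}
Suppose $S_1,\dots,S_{k+1}$ is one, and fix $\phi\in\Phi$. Construct $q$ maps in turn. Each is obtained from $\phi$ by applying \ref{R3} successively to $S_1,\dots,S_{k+1}$, with $Z$ the union of the images of the earlier maps. Together they form $T_R^q$ for $R=V(T)\setminus\bigcup S_i$, a contradiction.
\end{proof}

Finally we need a bound on the number of edges. It is proved in \cite[Appendix A]{ES}, but it also follows directly from the bound $\ex(n,\theta_{Q,b})=O(n^{1+1/b})$ of Faudree and Simonovits~\cite{FS}.

\begin{lemma}\label{lem:edges}
For $k\ge2$ and $t\ge2k+1$ we have $\ex(n,\cF^q_{P_t,k+1})=O(n^{1+1/b})$.
\end{lemma}

\begin{proof}
Let $G$ be $\cF^q_{P_t,k+1}$-free and $Q=2qbt$. Join two vertices in an auxiliary graph $H$ if they are the ends of a $\theta_{Q,b}$ in $G$. If $H$ had a path with $t$ edges, we could greedily find $t$ copies of $\theta_{q,b}$ joined end to end. Its $q$ parallel paths, restricted to $t$ consecutive positions beginning just before the second junction, form a member of $\cF^q_{P_t,k+1}$, because $1+(k-1)b\le t-2$. So $H$ has no such path, and it has an orientation with all out-degrees less than $t$.

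Mark each vertex independently with probability $1/2$, and keep the marked vertices that have no marked out-neighbor. The kept set is independent in $H$, so it induces a $\theta_{Q,b}$-free subgraph of $G$. Each edge of $G$ outside $H$ is kept with probability at least $2^{-2t}$. Hence $e(G)\le tn+2^{2t}\ex(n,\theta_{Q,b})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

By the previous section, it suffices to count homomorphisms from the forest induced by the endpoints of $k$ edges. We do so with a rearrangement argument. Put $K(i,j)=\min\{i,j\}^{\delta-1}$.

\begin{lemma}\label{lem:forest}
Let $F$ be a forest, and let $G$ be an $n$-vertex graph in which, for each $m$, any $m$ vertices span at most $Cm^{1+\delta}$ edges. Then the number of homomorphisms from $F$ to $G$ is
\[O\Bigg(\sum_{i:V(F)\to[n]}\ \prod_{xy\in E(F)}K(i_x,i_y)\Bigg).\]
\end{lemma}

\begin{proof}
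Let $e(A,B)$ count the adjacent pairs in $A\times B$. If $0<|A|\le|B|$, then covering $B$ by at most $2|B|/|A|$ sets of size at most $|A|$ gives $e(A,B)\le16C|A|^\delta|B|$. So for all $A$ and $B$,
\begin{equation}\label{eq:eAB}
e(A,B)\le16C\sum_{i\le|A|}\sum_{j\le|B|}K(i,j).
\end{equation}
For a nonnegative function $g$ on $V(G)$ and a nonnegative nonincreasing function $\hat g$ on $[n]$, write $g\prec\hat g$ if $\sum_{v\in A}g(v)\le\sum_{i\le|A|}\hat g(i)$ for all $A\subseteq V(G)$. We use two rules.

First, if $g\prec\hat g$ and $h\prec\hat h$, then $gh\prec\hat g\hat h$. Indeed, let $g^*$ and $h^*$ list the values of $g$ and $h$ in nonincreasing order. The rearrangement inequality and two summations by parts give
\[\sum_{v\in A}g(v)h(v)\le\sum_{i\le|A|}g^*(i)h^*(i)\le\sum_{i\le|A|}\hat g(i)h^*(i)\le\sum_{i\le|A|}\hat g(i)\hat h(i).\]

Second, if $g\prec\hat g$, then
\[\Big(v\mapsto\sum_{u\sim v}g(u)\Big)\prec\Big(i\mapsto16C\sum_{j\le n}K(i,j)\hat g(j)\Big).\]
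Indeed, the sum of the left side over $A$ is $\sum_ug(u)d_A(u)$, where $d_A(u)$ counts the neighbors of $u$ in $A$. By \eqref{eq:eAB} we have $d_A\prec\big(j\mapsto16C\sum_{i\le|A|}K(i,j)\big)$, and the first rule applies.

Now root each component of $F$. Let $g_x(v)$ count the homomorphisms from the subtree below $x$ that send $x$ to $v$. Then $g_x(v)=\prod_y\sum_{u\sim v}g_y(u)$, where $y$ ranges over the children of $x$. Applying the two rules from the leaves upward and summing at the roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $G$ be an $n$-vertex $\cF$-free graph containing $T$, and write $\gamma=\gamma_k(T,\delta)$. Take $\Phi$ and $\cS$ from Lemma~\ref{lem:resample} with $Q=q\,v(T)$. By Lemmas~\ref{lem:helly} and~\ref{lem:packing}, the set $X$ of endpoints of some at most $k$ edges pierces $\cS$. By \ref{R2}, $|\Phi|$ is at most the number of homomorphisms from $T[X]$ to $G$. Subgraphs of $G$ are $\cF$-free, so Lemma~\ref{lem:forest} applies.

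Let $N=\lfloor\log_2n\rfloor$, and group the terms in that lemma according to $a_x=\lfloor\log_2i_x\rfloor$. Writing $U_h=\{x\in X:a_x\ge h\}$, we have
\[\sum_{x\in X}a_x-(1-\delta)\sum_{xy\in E(T[X])}\min\{a_x,a_y\}=\sum_{h=1}^Nw(U_h).\]
Therefore
\begin{equation}\label{eq:chains}
|\Phi|=O\Bigg(\sum_{X\supseteq U_1\supseteq\dots\supseteq U_N}2^{w(U_1)+\dots+w(U_N)}\Bigg).
\end{equation}
There are at most $(N+1)^{2k}$ terms, each at most $n^\gamma$. This proves the main bound.

Suppose that no two sets $U\subsetneq U'\subseteq X$ both have weight $\gamma$. A term of \eqref{eq:chains} is determined by the chain of distinct sets occurring in it, together with the multiplicities of all of them except one of largest weight. There are $O(1)$ chains, and the sets whose multiplicities we record have weight less than $\gamma$. Summing geometric series gives $|\Phi|=O(n^\gamma)$.

If $U\subsetneq U'$ have equal weight, then $|U'|-|U|=(1-\delta)(e(U')-e(U))$, which is possible for only finitely many $\delta$. If $\delta<1/2$, then deleting a vertex of degree at least $2$ in $T[U']$ increases the weight, while deleting a vertex of degree at most $1$ decreases it. So a set of weight $\gamma$ induces a graph of maximum degree at most $1$, and all its proper subsets have smaller weight.
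\end{proof}

\section{Improvement for Paths}\label{sec:paths}

In this section and the next we put $L=b+1\ge3$. Then
\begin{equation}\label{eq:t}
t+1=Lk-(L-3)-\sigma,
\end{equation}
and for $j\ge2$,
\begin{equation}\label{eq:f}
f_b(j)=j(L-2)+\big(\min\{j,\lfloor j/2\rfloor+2\}-1\big)(L-3).
\end{equation}
Fix an $n$-vertex $\cF^q_{P_t,k+1}$-free graph $G$ containing $P_t$, and take $\Phi$ and $\cS$ from Lemma~\ref{lem:resample} with $Q=qt$. We will prove the following.

\begin{proposition}\label{prop:pierce}
There are $g,j\ge0$ with $f_b(j+Lg)\ge\sigma$ such that $\cS$ can be pierced by $j$ vertices and $k-g-j$ edges.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:paths}]
Let $d=e(G)/n$. If $d<1$, then Lemmas~\ref{lem:helly} and~\ref{lem:packing} give $|\Phi|=O(e(G)^k)=O(e(G)^sn^{k-s})$. Otherwise we use Proposition~\ref{prop:pierce}, \ref{R2}, and the bound $d^b=O(n)$ from Lemma~\ref{lem:edges}. Since $j+Lg\ge j^*$, they give
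\[|\Phi|=O(n^{k-g}d^{\,k-g-j})=O(n^kd^{\,k-j-Lg})=O(n^kd^{\,s})=O(e(G)^sn^{k-s}).\]
This proves the first assertion. The other two upper bounds follow from Lemma~\ref{lem:edges}.
\end{proof}

\subsection{Folded walks}

Let $V(P_t)=[t]$. We call the members of $\cS$ \textbf{windows}, and write $(y,z)$ for the window $\{y+1,\dots,z-1\}$, where $0\le y<z\le t+1$. It \emph{starts} at $y$, \emph{ends} at $z$, and has \emph{length} $z-y\ge2$; we call $y$ and $z$ its \emph{endpoints}. Two windows are separated exactly when one ends no later than the other starts. As no window contains another, ordering windows by their starts is the same as ordering them by their ends.

\begin{definition}
A walk $w_1,\dots,w_m$ in $P_t$ \textbf{turns} at $w_i$ if $w_{i-1}=w_{i+1}$. It is \textbf{admissible} if, whenever it revisits a vertex $v$, some window contains $v$ but not the vertex of the most recent turn. A \textbf{petal} is a subwalk with no internal turn which either joins the two endpoints of a window, or joins an endpoint of a window to a first or last vertex of the walk lying inside that window. When counting petals, we always mean edge-disjoint ones.
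\end{definition}

\begin{lemma}\label{lem:walk}
No admissible walk with $t$ vertices has $k+1$ petals.
\end{lemma}

\begin{proof}
Suppose there is such a walk. Follow it while maintaining a map $\phi\in\Phi$, and assign to $w_i$ the vertex $v_i=\phi(w_i)$. At each turn, update $\phi$ by applying \ref{R3} once to every window not containing the turning vertex, with $Z$ the set of vertices assigned so far. This does not change the image of the turning vertex, so $v_1,\dots,v_t$ is a walk in $G$. It is a path: first visits receive new vertices by \ref{R1}, and later visits do so by admissibility.

Each petal is embedded by a single member of $\Phi$. By \ref{R3} we can replace the vertices of the petal that lie inside its window by new ones, and we can do this $q-1$ times disjointly for every petal. For different petals these sets of vertices are separated on the path. We obtain a member of $\cF^q_{P_t,k+1}$ in $G$, a contradiction.
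\end{proof}

An \textbf{apex} is an element of $\{0,\dots,t+1\}$ contained in no window. A window is \textbf{inner} if neither endpoint is an apex.

\begin{lemma}\label{lem:inner}
Every inner window has length at least $L$.
\end{lemma}

\begin{proof}
Suppose $(y,z)$ is inner with $z-y\le b$. Some window contains $y$. It cannot contain $z$, as it would then contain $(y,z)$. Likewise some window contains $z$ but not $y$. So the $t$-vertex walk that steps from $y+1$ to $y$ and then runs back and forth between $y$ and $z$ is admissible. Its first edge and the next $k-1$ runs are petals, and they use at most $1+(k-1)b\le t-2$ edges. The following run, complete or not, is one more petal. This contradicts Lemma~\ref{lem:walk}.
\end{proof}

An edge $\{x,x+1\}$ is \textbf{loose} if one window ends at $x+1$ and another starts at $x$. Stepping back and forth along a loose edge does not violate admissibility, and a loose first or last edge of a walk is a petal. In particular, if one of the petals of an admissible walk is a loose first or last edge, we can \emph{pad} the walk to any greater length without losing petals.

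\begin{lemma}\label{lem:loose}
Suppose that the largest packing in $\cS'\subseteq\cS$ has size $\mu\ge1$, and that $\cS'$ cannot be pierced by one vertex and $\mu-1$ edges. If the first window of $\cS'$ ends at $x+1$, then $\cS'$ has a packing of size $\mu$ that starts at $x$. In particular $\{x,x+1\}$ is loose.
\end{lemma}

\begin{proof}
The windows of $\cS'$ not containing $x$ start at or after $x$. They cannot be pierced by $\mu-1$ edges, so they include a packing of size $\mu$ by Lemma~\ref{lem:helly}. If this packing started after $x$, we could add the first window to it.
\end{proof}

We will also use the mirror image of this lemma.

\subsection{Blocks}

A \textbf{block} $B$ consists of the windows lying between two consecutive apexes $u<u'$ with $u'-u\ge2$. Its \emph{length} is $\lambda_B=u'-u$. Its first window starts at $u$, its last window ends at $u'$, and all its other windows are inner. Let $\nu_B$ be the size of a largest packing in $B$. Let $j_B\le\nu_B$ be the largest number such that $B$ can be pierced by $j_B$ vertices and $\nu_B-j_B$ edges; it exists by Lemma~\ref{lem:helly}. We call $B$ \textbf{rigid} if $j_B=0$.

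\begin{lemma}\label{lem:block}
Let $B$ be a block between $u$ and $u'$, whose first and last windows have lengths $c$ and $c'$.
\begin{enumerate}[label=(\alph*)]
\item If $j_B<\nu_B$, then $\lambda_B\ge(\nu_B-1)L+c+c'-1-j_B$.
\item The number $L\nu_B-\lambda_B$ is at most $L-3$ if $B$ is rigid, and at most $j_B(L-2)$ otherwise.
\item If $L\ge4$, then $B$ has a packing of size $\nu_B$ whose $h$th window ends at or after $u+3h-j_B$ for every $h$. In particular $\lambda_B\ge3\nu_B-j_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Place $j_B+1$ vertices and $\nu_B-j_B-1$ edges from left to right, beginning at $u+c-1$ and skipping $L-2$ vertices between consecutive pieces. The last vertex used is
\[u+c-1+(\nu_B-1)L-j_B\ge u'-c'+1=:z.\]
If $u+c-1\ge z$, then $u+c-1$ lies in every window of $B$, so $j_B=\nu_B=1$, a contradiction. Otherwise consider the first piece that reaches $z$ or beyond. Replace it by the vertex $z$ unless it is the edge $\{z-1,z\}$, and discard the later pieces. The first and last windows are now pierced. Every other window meets $[u+c-1,z]$ and has at least $L-1$ vertices, so it is pierced too. This contradicts the maximality of $j_B$.

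(b) If $j_B<\nu_B$, then (a) gives the bound $L-3+j_B$, which is at most $j_B(L-2)$ when $j_B\ge1$. If $j_B=\nu_B$, use $\lambda_B\ge2\nu_B$.

(c) If $B$ is rigid, take the packing from Lemma~\ref{lem:loose}. It starts after $u$, so all its windows except possibly the last are inner. The $h$th ends at or after $u+1+4(h-1)+2\ge u+3h$.

If $B$ is not rigid, take a largest packing that includes the last window of $B$. For $h<\nu_B$, its $h$th window ends at or after $u+2+4(h-1)\ge u+3h-1$. For $h=\nu_B$ we need $\lambda_B\ge3\nu_B-j_B$. This follows from $\lambda_B\ge2\nu_B$ if $j_B=\nu_B$, and from (a) otherwise.
\end{proof}

From now on let
\[\nu=\sum_B\nu_B,\qquad g=k-\nu,\qquad j=\sum_Bj_B,\]
and let $B_1,\dots,B_p$ be the rigid blocks from left to right. Then $g\ge0$ by Lemma~\ref{lem:packing}, and $\cS$ is pierced by $j$ vertices and $k-g-j$ edges. Since $\sum_B\lambda_B\le t+1$, Lemma~\ref{lem:block}(b) and \eqref{eq:t} give
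\begin{equation}\label{eq:sigma}
\sigma\le Lg+j(L-2)+(p-1)(L-3).
\end{equation}
It remains to bound $p$.

\subsection{Using rigid blocks}

Throughout this subsection $L\ge4$ and $p\ge1$. The walk $1,2,\dots,t$ has $\nu$ petals, and we modify it using the following operations.

\begin{lemma}\label{lem:ops}
Let $m$ be the sum of $j_B$ over the blocks to the left of $B_i$.
\begin{enumerate}[label=(\alph*)]
\item There is a \textbf{doubling} at $B_i$, which adds $2$ vertices and $1$ petal, and affects only $B_i$.
\item There is a \textbf{left cut} at $B_i$, which removes exactly $2m+3i-4$ vertices and at most $m+i-2$ petals, and affects nothing to the right of $B_i$.
\end{enumerate}
In both cases the new walk turns only by stepping back and forth along a loose edge.
\end{lemma}

For $m=0$ and $i=1$, the left cut adds one vertex and one petal.

\begin{proof}
Let $B_i$ start at the apex $u$, and let its first window end at $x+1$. By Lemma~\ref{lem:loose}, the edge $\{x,x+1\}$ is loose and $B_i$ has a packing of size $\nu_{B_i}$ starting at $x$. For (a), replace $x,x+1$ by $x,x+1,x,x+1$. Both the first window and this packing now give petals.

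For (b), let $a$ be the sum of $\nu_B$ over the blocks to the left of $B_i$, so that $a\ge m+i-1$. Suppose first that $a=m+i-1$. Lemma~\ref{lem:block}(c) gives
\[x\ge u+1\ge3a-m+1=2m+3i-2.\]
Begin the walk with $x+1,x,x+1,x+2,\dots$. This removes $x-2\ge2m+3i-4$ vertices. It loses $a$ petals and gains one, namely its first edge. Now pad the walk to the required length.

Suppose next that $a\ge m+i$. Concatenate the packings of Lemma~\ref{lem:block}(c) in the blocks to the left of $B_i$. The $(m+i)$th window ends at or after $3(m+i)-m=2m+3i$. So beginning the walk at $2m+3i-1$ removes $2m+3i-2$ vertices and at most $m+i-1$ petals. Now apply the doubling at $B_i$.
\end{proof}

\textbf{Right cuts} are defined symmetrically. We may combine a left cut, a right cut at a later block, and doublings at blocks between them. Either cut may be omitted. The resulting walk is always admissible.

\begin{lemma}\label{lem:p}
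We have $p\le\lfloor j/2\rfloor+5g+2$. If $g=0$ and $p\ge2$, then also $p\le j$.
\end{lemma}

\begin{proof}
For the first bound we may assume $p\ge4g+3$. Let $i=2g+2\le p+1-i$. The blocks to the left of $B_i$ are distinct from those to the right of $B_{p+1-i}$. By symmetry we may therefore assume that the number $m$ of Lemma~\ref{lem:ops} is at most $\lfloor j/2\rfloor$. The left cut at $B_i$ removes $2(m+3g+1)$ vertices and at most $m+2g$ petals. If $p-i\ge m+3g+1$, then $m+3g+1$ doublings give a walk with $t$ vertices and $\nu+g+1=k+1$ petals, contrary to Lemma~\ref{lem:walk}. Hence $p\le m+5g+2$.

For the second bound, let $M\le j$ be the sum of $j_B$ over the blocks to the left of $B_1$ or to the right of $B_p$. A left cut at $B_1$ and a right cut at $B_p$ give a walk with $t-2M+2$ vertices and $k-M+2$ petals. If $1\le M\le p-1$, apply $M-1$ doublings. If $M=0$, delete the last two vertices instead; this loses at most one petal, since every petal other than the first and last has at least two edges. Both outcomes contradict Lemma~\ref{lem:walk}, so $M\ge p$.
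\end{proof}

One small case needs a different fold.

\begin{lemma}\label{lem:small}
If $g=0$ and $p=j=1$, then $\sigma\le1$.
\end{lemma}

\begin{proof}
Suppose $\sigma\ge2$, so that $k\ge4$. There are exactly two blocks, a rigid block $B$ and a block $B'$ with $j_{B'}=1$. By symmetry assume that $B$ comes first. In each case below we contradict Lemma~\ref{lem:walk}.

\textbf{Case 1:} $\nu_{B'}=1$. Let $(y,u')$ be the last window of $B$, and let $c'=u'-y$. We have $u'\le t-1$. By Lemma~\ref{lem:block}(a),
\[t+1\ge\lambda_B+2\ge(k-2)L+c'+3,\]
so \eqref{eq:t} gives $c'\le L-\sigma<L$. By Lemma~\ref{lem:loose} and its mirror image, $B$ has a packing of $k-1$ windows starting at a vertex $x\ge1$, and $\{y,y+1\}$ is loose. The first window of this packing is inner, so it ends after $L$.

Walk from $L$ to $u'$, back to $y$, and then to $y+1$. This walk is admissible, since each of $y,\dots,u'-1$ lies in a window and $u'$ lies in none. Its three runs have $k-1$, $1$ and $1$ petals. It has $u'-L+c'+2\le t$ vertices, and we pad it to $t$.

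\textbf{Case 2:} $\nu_{B'}\ge2$. The left cut at $B$ gives a walk with $t+1$ vertices and $k+1$ petals, the first of which is a loose edge. By padding, it suffices to shorten the right end of this walk without losing a petal. Let the last window of $B'$ start at $y'$, and let $\cS'$ consist of the windows of $B'$ not containing $y'+1$. They all end at or before $y'+1\le t$. If $\cS'$ has a packing of size $\nu_{B'}$, we use this packing and delete the last vertex of the walk.

Otherwise the largest packing in $\cS'$ has size $\nu_{B'}-1$. Since $j_{B'}=1$, the family $\cS'$ cannot be pierced by one vertex and $\nu_{B'}-2$ edges. Let $(y,z)$ be its last window. By the mirror image of Lemma~\ref{lem:loose}, the edge $\{y,y+1\}$ is loose and $\cS'$ has a packing of size $\nu_{B'}-1$ ending at $y+1$. The window $(y,z)$ is inner, so $y\le t-L$. Finishing the walk with $y,y+1,y$ therefore shortens it and still gives $\nu_{B'}$ petals in $B'$.
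\end{proof}

\subsection{Proof of Proposition~\ref{prop:pierce}}

We must show that $\sigma\le f_b(j+Lg)$. If $L=3$, then $f_b$ is the identity and this is \eqref{eq:sigma}. So let $L\ge4$. The conclusions of Lemma~\ref{lem:p} are trivial for $p=0$.

If $g\ge1$, then $j+Lg\ge4$ and $Lg+\lfloor Lg/2\rfloor\ge6g$. Hence
\[f_b(j+Lg)\ge Lg+j(L-2)+(\lfloor j/2\rfloor+6g+1)(L-3),\]
which is at least $\sigma$ by \eqref{eq:sigma} and Lemma~\ref{lem:p}.

If $g=0$ and $j\ge2$, then $p\le\min\{j,\lfloor j/2\rfloor+2\}$ by Lemma~\ref{lem:p}, and we apply \eqref{eq:sigma} and \eqref{eq:f}.

If $g=0$ and $j\le1$, then $p\le1$ by Lemma~\ref{lem:p}. Now \eqref{eq:sigma} gives $\sigma\le j$ unless $p=j=1$, and that case is Lemma~\ref{lem:small}.\qed

\section{Tightness for Paths}\label{sec:tight}

We complete the proof of Theorem~\ref{thm:paths} by showing the following.

\begin{proposition}\label{prop:tight}
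For all sufficiently large $q$ we have $\ex(n,P_t,\cF^q_{P_t,k+1})=\Omega(n^{k+s/b})$.
\end{proposition}

Together with the first assertion of Theorem~\ref{thm:paths}, this also gives $\ex(n,\cF^q_{P_t,k+1})=\Omega(n^{1+1/b})$.

\subsection{Chains of gadgets}

Conlon~\cite{Co} proved that for each $b\ge2$ there is a constant $C$, and there are $n$-vertex graphs with $\Omega(n^{1+1/b})$ edges, in which any two vertices are joined by at most $C$ paths of length $b$. We use this in the following form.

\begin{lemma}\label{lem:layers}
There is $q_0\ge3$ such that for every fixed $m\ge2$ there are graphs on at most $n$ vertices with the following properties. The vertices are split into layers $A_1,\dots,A_m$, and all edges join consecutive layers. There are $\Omega(n^{1+(m-1)/b})$ paths with one vertex in each layer. There is no $\theta_{q_0,b'}$ with $2\le b'\le b$.
\end{lemma}

\begin{proof}
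Pass to a subgraph of Conlon's graph that has half its edges and minimum degree $\Omega(n^{1/b})$. It has $\Omega(n^{1+(m-1)/b})$ paths on $m$ vertices. Suppose $y$ and $z$ are the ends of a $\theta_{C+b+2,b'}$ in it. Appending a fixed path of length $b-b'$ that starts at $z$ and avoids $y$ gives more than $C$ paths of length $b$ with the same ends, a contradiction. Finally, assign the vertices to layers at random and keep the edges between consecutive layers.
\end{proof}

Write $j=j^*$, and note that $j\le\sigma\le k-2$. Suppose first that $j\le1$, so that $j=\sigma$. As in \cite[Appendix A]{ES}, a theta-free graph is enough. Lemma~\ref{lem:layers} with $m=t$ gives $\Omega(n^{k+(k-\sigma)/b})$ copies of $P_t$. The graph is $\cF^{q_0}_{P_t,k+1}$-free, since $k-1$ edge-disjoint subpaths of length at least $L$ do not fit into $t-3$ edges. From now on $j\ge2$.

\begin{definition}
A \textbf{gadget} is a graph with two terminals $u,u'$, a length $\lambda$ and a rank $\mu$, of one of two kinds.
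\begin{itemize}
\item A \textbf{thin} gadget of length $\lambda\ge2$ is $\theta_{n,\lambda}$, with its ends as terminals. Its rank is $1$.
\item A \textbf{thick} gadget of type $(\mu;c,c')$, where $2\le c,c'\le L$, is built from the graph of Lemma~\ref{lem:layers} with $m=(\mu-1)L+2$. Join $u$ to each vertex of $A_1$ by a private path of length $c-1$, and $u'$ to each vertex of $A_m$ by a private path of length $c'-1$. Its length is $\lambda=(\mu-1)L+c+c'-1$.
\end{itemize}
A \textbf{chain} is formed from a sequence of gadgets by identifying the right terminal of each with the left terminal of the next, and deleting the two outermost terminals. The identified vertices are its \textbf{joints}.
\end{definition}

The number of $u$--$u'$ paths of length $\lambda$ is $n$ in a thin gadget and $\Omega(n^{\mu+\mu/b})$ in a thick one. Each chain below has total length $t+1$, total rank $k$, and exactly $j$ thin gadgets. It therefore has $O(n)$ vertices and $\Omega(n^{k+s/b})$ copies of $P_t$. We only need to show that it is $\cF^q_{P_t,k+1}$-free for $q$ large.

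Suppose that a chain contains $(P_t)^q_R\in\cF^q_{P_t,k+1}$. One of the $q$ copies of $P_t$ has no joint outside $R$. Delete its two end vertices to get a path $P$ with $t-3$ edges. Choose $k-1$ components of $P_t-R$ other than the first and last. Together with their neighbors in $R$, they give $k-1$ edge-disjoint subpaths of $P$, which we call \textbf{segments}.

The ends of a segment are joined by at least $q_0$ internally disjoint paths of the same length with no internal joint. So a segment in a thin gadget joins the two terminals. In a thick gadget, each end of a segment is a terminal or lies in a layer. A segment between two layer vertices has length at least $L$ by Lemma~\ref{lem:layers}. A segment from $u$ to a layer vertex has length at least $c$, because a shorter path with these ends is unique. The same holds for $u'$ and $c'$.

In particular $P$ contains a joint, since $L(k-1)>t-3$. Cut $P$ at its joints into \textbf{sections}. Each is either a \textbf{crossing} of a gadget from one terminal to the other, or one of at most two \textbf{tails}. The crossed gadgets are consecutive, and each is crossed once. A section with $\ell$ edges and $N$ segments satisfies the following.
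\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} In a thin gadget, a crossing has $N\le1$ and $\ell=\lambda$, and a tail has $N=0$.
\item\label{S2} In a thick gadget, a tail at $u$ has $\ell\ge c+(N-1)L$, and similarly at $u'$.
\item\label{S3} In a thick gadget, a crossing has $\ell\ge\lambda$, $\ell\equiv\lambda\pmod2$ and $\ell\ge c+c'+(N-2)L$.
\end{enumerate}
Define the \textbf{saving} of a section to be $LN-\ell$. A thin crossing saves at most $L-\lambda$, a thick crossing at most $2L-c-c'$, and a thick tail at $u$ at most $L-c$. By \eqref{eq:t}, the total saving is
\begin{equation}\label{eq:saving}
L(k-1)-(t-3)=\sigma+1.
\end{equation}

\subsection{The case \texorpdfstring{$\sigma\le j(L-2)$}{of small sigma}}

Write $\sigma=z_0+\dots+z_{j-1}$ with integers $0\le z_0\le\dots\le z_{j-1}\le L-2$. Take the chain consisting of a thick gadget of type $(k-j;2,L-z_0)$ followed by thin gadgets of lengths $L-z_1,\dots,L-z_{j-1},2$. Its total length is $t+1$ by \eqref{eq:t}.

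The first and last gadgets cannot be crossed. If $P$ has just one joint, it saves at most $2z_0\le\sigma$. Otherwise at most one tail lies in the thick gadget, and $P$ saves at most $z_0+\dots+z_{j-1}=\sigma$. Both contradict \eqref{eq:saving}.

This case already contains the counterexamples of Corollary~\ref{cor:long}, as well as the example $k=5$, $t=19$.

\subsection{The case \texorpdfstring{$\sigma>j(L-2)$}{of large sigma}}

Since $\sigma\le f_b(j)$, we see from \eqref{eq:f} that $L\ge4$ and that we can write
\begin{equation}\label{eq:rho}
\sigma=j(L-2)+(p-1)(L-3)-\rho,\qquad0\le\rho\le L-4,\qquad p\ge2,\qquad j\ge\max\{p,2p-4\}.
\end{equation}
Put $m_1=p-2$ and $m_2=j-p+2\ge\max\{2,p-2\}$. Take the chain consisting of $m_1$ thin gadgets of length $2$, then thick gadgets $\Gamma_1,\dots,\Gamma_p$, then $m_2$ thin gadgets of length $2$.

Every thick gadget has $c=c'=2$, except that $\Gamma_2$ has $c=2+\rho$. Every thick gadget has rank $1$, except for one \emph{central} gadget of rank $k-j-p+1$. This rank is positive because $k>\sigma\ge2j+p-1$. The central gadget has $p_1=\lfloor p/2\rfloor$ thick gadgets on its left and $p_2=\lfloor(p-1)/2\rfloor$ on its right. The total length is
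\[Lk-j(L-2)-p(L-3)+\rho=t+1.\]

\textbf{Case 1:} $P$ does not cross the central gadget. Then all joints of $P$ lie on one side of it. We show that $P$ saves at most $\sigma$, contrary to \eqref{eq:saving}. Note that \eqref{eq:rho} gives $\sigma\ge(j+1)(L-2)$ when $p\ge3$.

Suppose the joints lie on the right. At most $m_2-1$ thin gadgets are crossed. If any is crossed, then the tail at the rightmost joint of $P$ lies in a thin gadget and saves nothing. So the tails and thin crossings together save at most $m_2(L-2)$, and $P$ saves at most $(2p_2+m_2)(L-2)$. This is $j(L-2)$ for $p=2$ and at most $(j+1)(L-2)$ for $p\ge3$, as required.

Suppose the joints lie on the left. In the same way, the tails and thin crossings save at most $\max\{m_1,2\}(L-2)$. If $p=2$, nothing can be crossed, and $P$ saves at most $2(L-2)\le\sigma$. If $p=3$, then $P$ saves at most $4(L-2)\le(j+1)(L-2)$. Let $p\ge4$. A crossing of $\Gamma_2$ saves at most $2(L-2)-\rho$. A crossing of $\Gamma_1$ saves at most $3(L-3)$: for $L\ge5$ this is at least $2(L-2)$, while for $L=4$ the saving is at most $4$ and is odd by \ref{S3}. So $P$ saves at most
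\[(m_1+2p_1-2)(L-2)+3(L-3)-\rho\le(2p-4)(L-2)+3(L-3)-\rho\le\sigma.\]

\textbf{Case 2:} $P$ crosses the central gadget. Let $h\ge1$ and $h'\ge1$ be the numbers of uncrossed gadgets on the left and right, and let $i$ and $i'$ of them be thick. The uncrossed gadgets have total rank $h+h'$ and total length $2(h+h')+i+i'+\rho'$. Here $\rho'=\rho$ if $\Gamma_2$ is uncrossed, in which case $i\ge2$, and $\rho'=0$ otherwise.

Give a crossing \emph{surplus} $x=\max\{0,N-\mu\}$ and \emph{cost} $\ell-\lambda\ge0$. Give a tail surplus $x=N$ and cost $\ell$. The total surplus is at least $X:=h+h'-1$, and the total cost is exactly $2X+i+i'-2+\rho'$.

A section with $x\ge1$ lies in a thick gadget and costs at least $2x+(x-1)(L-3)$. For tails this follows from \ref{S2}. For crossings, \ref{S3} gives cost at least $1+(x-1)L$, which suffices when $x\ge2$, and parity gives cost at least $2$ when $x=1$. If $Y$ sections have positive surplus, we conclude that
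\begin{equation}\label{eq:cost}
i+i'-2+\rho'\ge\max\{0,X-Y\}\,(L-3).
\end{equation}
In particular $i+i'\ge2$. Let $\tau\le2$ be the number of tails containing a segment, so that $Y\le p-i-i'+\tau$.

We claim that $h+h'\ge p+\tau$. If $i,i'\ge1$, then $h+h'\ge j+2\ge p+2$. If $i'=0$, then $i\ge2$ and $h\ge m_1+2=p$. In that case we are done if $h'\ge2$. If $h'=1$, then the rightmost joint of $P$ lies between two thin gadgets, so $\tau\le1$. If $i=0$, then $p_2\ge i'\ge2$, so $m_1\ge2$ and $h'\ge m_2+2\ge p$, and the symmetric argument applies.

The claim gives $X-Y\ge i+i'-1$. Now \eqref{eq:cost} yields
\[i+i'-2+\rho'\ge(i+i'-1)(L-3)\ge(i+i'-2)+(L-3),\]
which contradicts $\rho'\le L-4$. This proves Proposition~\ref{prop:tight}, and with it Theorem~\ref{thm:paths}.\qed

\section{Concluding Remarks}\label{sec:remarks}

We have determined the optimal exponent in Theorem~\ref{thm:ES} for paths, and for arbitrary trees when $k$ is at least the independence number. We have not done so for all trees and all $k$. Theorem~\ref{thm:trees} makes no use of folding, and long paths show that it is not always sharp.

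\begin{problem}
For every tree $T$ and integer $k$, determine the order of magnitude of $\ex(n,T,\cF^q_{T,k+1})$ for large $q$.
\end{problem}

A finer question remains for paths. The families showing that Theorem~\ref{thm:paths} is sharp have $\ex(n,\cF)=\Theta(n^{1+1/b})$, and a better bound may hold for sparser families. When $s\ge b$, our extremal families already have $\ex(n,P_t,\cF)=\Omega(n^{k+1})$. In that range $s$ is still optimal for restrictive families, but it need not be optimal in a statement having the either/or form of Conjecture~\ref{conj}.

\begin{problem}
For each $0<\delta<1/b$, find the largest possible exponent of $\ex(n,P_t,\cF)$ among $(P_t,k)$-restrictive families with $\ex(n,\cF)=O(n^{1+\delta})$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.
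\bibitem{BC} B. Bukh and D. Conlon, \emph{Rational exponents in extremal graph theory}, J. Eur. Math. Soc. \textbf{20} (2018), 1747--1757.
\bibitem{Co} D. Conlon, \emph{Graphs with few paths of prescribed length between any two vertices}, Bull. Lond. Math. Soc. \textbf{51} (2019), 1015--1021.
\bibitem{ES} S. English and S. Spiro, \emph{Helly theorems for generalized Tur\'an problems}, arXiv:2604.06357.
\bibitem{ES0} S. English and S. Spiro, \emph{Rational exponents for general graphs}, arXiv:2506.19061.
\bibitem{FS} R. J. Faudree and M. Simonovits, \emph{On a class of degenerate extremal graph problems}, Combinatorica \textbf{3} (1983), 83--93.
\bibitem{Fu} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47} (1983), 129--132.
\bibitem{FK} Z. F\"uredi and A. K\"undgen, \emph{Moments of graphs in monotone families}, J. Graph Theory \textbf{51} (2006), 37--48.
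\bibitem{Ge} D. Gerbner, \emph{Generalized Tur\'an problems for $K_{2,t}$}, arXiv:2107.10610.
\bibitem{GP} D. Gerbner and C. Palmer, \emph{Survey of generalized Tur\'an problems -- counting subgraphs}, arXiv:2506.03418.
\bibitem{HW} T. Huynh and D. R. Wood, \emph{Tree densities in sparse graph classes}, arXiv:2009.12989.
\bibitem{Le} S. Letzter, \emph{Many $H$-copies in graphs with a forbidden tree}, SIAM J. Discrete Math. \textbf{33} (2019), 2360--2368.
\end{thebibliography}

\end{document}
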